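# Commutation relations without symmetry, and the classification of Fock functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore derived the bosonic commutation relations from one axiom: Fock space is a *symmetric* strong monoidal functor from biproducts to tensor products. We remove the symmetry hypothesis. We give necessary and sufficient conditions for each commutation relation, and show that the universal creation and annihilation operators satisfy all three, with a canonical involutive Yang–Baxter operator in place of the symmetry. We then prove a converse. Every strong monoidal functor from ⊕ to ⊗ on separable Hilbert spaces and isometries is the Fock functor of a unique unitary involutive R-matrix. No continuity, grading or polynomiality is assumed. Finally, we show that the comonadic version of the axioms has no dagger model with positive inner products.

## 1. Introduction

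### 1.1 Setting

Let $\mathcal A$ be a category with finite biproducts. Let $\mathcal C$ be a monoidal category, written as if strict, whose hom-sets are commutative monoids, with composition and $\otimes$ additive in each variable. *Additive* always means preserving $+$ and $0$. We assume neither negatives nor a braiding.

A **Fock functor** is a strong monoidal functor $F:(\mathcal A,\oplus,0)\to(\mathcal C,\otimes,I)$, with structure isomorphisms $\varphi_{A,B}:FA\otimes FB\to F(A\oplus B)$ and $\varphi_0:I\to F0$. The codiagonal, diagonal and swap of $\oplus$ induce natural maps
$$m:FA\otimes FA\to FA,\qquad \Delta:FA\to FA\otimes FA,\qquad \tau:FA\otimes FB\to FB\otimes FA.$$
Given additive functors $P,Q:\mathcal A\to\mathcal C$ and natural transformations $\eta:P\Rightarrow F$ and $\varepsilon:F\Rightarrow Q$, define **creation** and **annihilation** by
$$c=m(\eta\otimes1):PA\otimes FA\to FA,\qquad a=(\varepsilon\otimes 1)\Delta:FA\to QA\otimes FA.$$
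For natural transformations
$$s:PA\otimes QB\to QB\otimes PA,\quad r:PA\otimes PB\to PB\otimes PA,\quad r':QA\otimes QB\to QB\otimes QA,$$
consider the following relations, each required at every object:
$$ac=\varepsilon\eta\otimes1+(1\otimes c)(s\otimes1)(1\otimes a),\tag{R1}$$
$$c(1\otimes c)=c(1\otimes c)(r\otimes1),\tag{R2}$$
$$(1\otimes a)a=(r'\otimes1)(1\otimes a)a.\tag{R3}$$

### 1.2 Previous results

**Fiore's theorem** [4, §1.2]. *Suppose that $\mathcal A=\mathcal C$ is symmetric monoidal with symmetry $\sigma$, that $P=Q=\mathrm{Id}$, and that $F$ is symmetric, meaning $\tau=\sigma$. Then (R1)–(R3) hold with $s=r=r'=\sigma$.*

Vicary [13] and the theory of differential categories work with an additional comonad. There the product rule [1], and even the additive structure [5], are now known to follow from the other axioms. This work keeps the symmetry hypothesis. Touzé's structure theory of exponential functors [12] assumes graded commutativity.

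Commutation relations twisted by a *given* R-matrix, and their Fock representations, are studied by Liguori and Mintchev [6] and in the R-parastatistics of Wang and Hazzard [14].

The best classification that we know without symmetry is due to Pennig [10]. He considers *polynomial*, adjoint-preserving Fock endofunctors, with unitary $\varphi$, of the category of *finite-dimensional* Hilbert spaces and *all linear maps*. He shows that each is determined by an involutive R-matrix and identifies the R-matrices that occur. Polynomiality supplies the particle grading, and finite dimensionality excludes bosons. Medina Sánchez and Dakić [8] classify the possible $U(d)$-characters of tensor-factorised state spaces, assuming an integer number operator with finite multiplicities.

### 1.3 New results

Call $x:X\to FA$ **primitive** if
$$F(\iota_1+\iota_2)\,x=(F\iota_1+F\iota_2)\,x\quad\text{and}\quad F(0_{A,A})\,x=0,\tag{1}$$
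where $\iota_1,\iota_2:A\to A\oplus A$ are the injections. A universal primitive map is thus a joint equaliser of two parallel pairs. The dual notion is a joint coequaliser $FA\to Y$.

We say that $F$ **has one-particle spaces** if these equalisers and coequalisers exist and are preserved by all functors $X\otimes-\otimes Y$. This holds for every $F$ when $\mathcal C$ is abelian and $\otimes$ is exact in each variable, for example for vector spaces over any field.

**Theorem A.** *Let $F$ be any Fock functor.*

1. *For all $\eta,\varepsilon$ as above, $\;ac=\varepsilon\eta\otimes1+(\varepsilon\otimes m)(\tau\otimes1)(\eta\otimes\Delta)$.*
2. *For $i=1,2,3$, relation (Ri) holds if and only if (Ei) holds for all $A,B$:*
$$(\varepsilon_B\otimes1)\,\tau\,(\eta_A\otimes1)=(1\otimes\eta_A)\,s\,(1\otimes\varepsilon_B),\tag{E1}$$
$$\tau\,(\eta_A\otimes\eta_B)=(\eta_B\otimes\eta_A)\,r,\tag{E2}$$
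$$(\varepsilon_B\otimes\varepsilon_A)\,\tau=r'\,(\varepsilon_A\otimes\varepsilon_B).\tag{E3}$$
3. *Suppose $F$ has one-particle spaces $\eta_A:PA\to FA$ and $\varepsilon_A:FA\to QA$. Then $P$ and $Q$ are additive functors, and every other choice of $\eta,\varepsilon$ factors through this one. There are unique natural $s,r,r'$ for which (R1)–(R3) hold. Both $r$ and $r'$ are involutive and satisfy the braid relation, and*
$$(\varepsilon\eta\otimes1)\,r=s\,(1\otimes\varepsilon\eta),\qquad r'\,(\varepsilon\eta\otimes1)=(1\otimes\varepsilon\eta)\,s.\tag{2}$$

Fiore's theorem is the case $\tau=\sigma$ of part 2, where (E1)–(E3) are instances of the naturality of $\sigma$. Universality is needed in part 3: Example 3 shows that without symmetry, Fiore's own operators can satisfy the $q$-commutation relation for any scalar $q$, while (R2) fails for every $r$.

For the converse, let $\mathcal H$ be the category of separable complex Hilbert spaces and linear isometries. An **exchange datum** is a Hilbert space $W=W_+\oplus W_-$ with a unitary $R$ on $W\otimes W$ such that
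$$R^2=1,\qquad R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad R(W_\pm\otimes W)=W\otimes W_\pm.$$
Put $PV=(V\otimes W_+)\oplus(\overline V\otimes W_-)$. Let $r:PV\otimes PV'\to PV'\otimes PV$ flip the factors coming from $V$ and $V'$ and apply $R$ to those coming from $W$. This generates a unitary action of $S_n$ on $(PV)^{\otimes n}$. Set
$$\Gamma_RV=\bigoplus_{n\ge0}\big((PV)^{\otimes n}\big)^{S_n}.$$
Its monoidal structure is given by (3) below.

**Theorem B.** *Every strong monoidal functor $F:(\mathcal H,\oplus)\to(\mathcal H,\otimes)$ is monoidally isomorphic to $\Gamma_R$ for a separable exchange datum. The datum is unique up to unitary equivalence, and every separable datum occurs. The same holds for functors into $\mathcal H$ defined only on finite-dimensional spaces. Moreover:*

1. *The finite-particle part of $F$ carries canonical, mutually adjoint creation and annihilation operators. They satisfy (R1)–(R3) with $\varepsilon\eta=1$ and $s=r'=r$.*
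2. *$F$ is symmetric if and only if $R$ is the flip. The symmetric functors are therefore exactly the bosonic Fock functors over $(V\otimes W_+)\oplus(\overline V\otimes W_-)$.*

Here $F$ is only an abstract map on isometries. Its continuity, the number operator, and the maps $\eta,\varepsilon$ that Fiore postulates are all conclusions. Compared with [10], the theorem drops polynomiality, finite dimensionality, and the assumption that $F$ is defined on all linear maps.

Section 4 applies the classification to Fiore's axioms on inner-product spaces. It also proves that adding a dagger comonad is inconsistent with positivity (Theorem C).

**Methods.** Part 1 of Theorem A is a form of the braided Leibniz rule (cf. [7]), and part 3 parallels the familiar fact that the primitives of a braided bialgebra are stable under the braiding. In Theorem B, the extension to contractions follows the idea of Olshanski's semigroup method [9], and the use of absolute monotonicity goes back to Schoenberg and Rudin [11]. Step 4 uses an argument of Calkin [3]. Step 5 is a unitary form of the linearisation of polynomial functors used in [10].

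## 2. Proof of Theorem A

For a matrix $g:A_1\oplus\dots\oplus A_n\to B_1\oplus\dots\oplus B_k$, write
$$[g]:FA_1\otimes\dots\otimes FA_n\to FB_1\otimes\dots\otimes FB_k$$
for $Fg$ conjugated by the structure isomorphisms. By coherence, $[gh]=[g][h]$ and $[g\oplus h]=[g]\otimes[h]$.

The maps $m,\Delta,\tau$ are brackets, as are $u_A:I\to FA$ and $e_A:FA\to I$, which come from $0\to A$ and $A\to0$. Identities between matrices show that $(m,u)$ is a monoid, that $(\Delta,e)$ is a comonoid, that $\tau$ is involutive and satisfies the braid relation, and that
$$m\tau=m,\qquad F(0_{B,A})=u_Ae_B,\qquad \varphi_{A,B}=m(F\iota_A\otimes F\iota_B).$$

**Lemma 1.** *The map $[g](1\otimes\dots\otimes\eta_{A_j}\otimes\dots\otimes1)$ is an additive function of the $j$-th column of $g$. Dually, $(1\otimes\dots\otimes\varepsilon_{B_i}\otimes\dots\otimes1)[g]$ is an additive function of the $i$-th row.*

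*Proof.* Let $B=\bigoplus_i B_i$ and let $x:A_j\to B$ be the $j$-th column. Then $g=h\circ(1\oplus x\oplus1)$, where $h$ is $g$ with that column replaced by $1_B$. By naturality, the map in question is $[h](1\otimes\eta_B\otimes1)(1\otimes Px\otimes1)$. This is additive in $x$ because $P$ is additive. ∎

**Part 1.** Put $M(g)=(\varepsilon\otimes1)[g](\eta\otimes1)$ for $2\times2$ matrices $g$. Expanding the first column and then the first row gives
$$ac=M\begin{pmatrix}1&1\\1&1\end{pmatrix}=M\begin{pmatrix}1&0\\0&1\end{pmatrix}+M\begin{pmatrix}0&1\\0&1\end{pmatrix}+M\begin{pmatrix}0&1\\1&1\end{pmatrix}.$$
The first term is $\varepsilon\eta\otimes1$. The second vanishes because its first column is zero. The third matrix factors as
$$(x,y)\mapsto(x,y,y)\mapsto(y,x,y)\mapsto(y,x+y),$$
so its bracket is $(1\otimes m)(\tau\otimes1)(1\otimes\Delta)$. This proves part 1.

**Part 2.** Substituting (E1) into part 1 gives (R1).

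Conversely, take (R1) at $A\oplus B$, precompose with $P\iota_A\otimes F\iota_B$, and postcompose with $Q\pi_B\otimes F\pi_A$. Since
$$(F\pi_B\otimes F\pi_A)\,\Delta\, m\,(F\iota_A\otimes F\iota_B)=\tau_{A,B},$$
the left side becomes the left side of (E1). The term $\varepsilon\eta\otimes1$ contributes zero, because $Q\pi_B\,\varepsilon\eta\,P\iota_A=\varepsilon\eta\,P(0)=0$. By naturality of $c$, $a$ and $s$, the remaining term becomes
$$(1\otimes c_A)(s_{A,B}\otimes u_Ae_B)(1\otimes a_B).$$
As $c(1\otimes u)=\eta$ and $(1\otimes e)a=\varepsilon$, this is the right side of (E1).

Next, $c(1\otimes c)=m(m\otimes1)(\eta\otimes\eta\otimes1)$, so (E2) and $m\tau=m$ give (R2). Conversely, take (R2) at $A\oplus B$, precompose with $P\iota_A\otimes P\iota_B\otimes u$, and postcompose with $\varphi_{A,B}^{-1}$. The result is
$$\eta_A\otimes\eta_B=\tau_{B,A}(\eta_B\otimes\eta_A)\,r_{A,B}.$$
Applying $\tau_{A,B}$ gives (E2). The equivalence of (R3) and (E3) is the same statement in the opposite categories.

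**Part 3.** The parallel pairs in (1) are natural in $A$, so $P$ is a functor and $\eta$ is natural. For $f,g:A\to B$, compose the two equations of (1) with $F((f\ g))$ and $F(0_{A,B})$ respectively. This gives
$$F(f+g)\eta=(Ff+Fg)\eta,\qquad F(0_{A,B})\eta=0.$$
Since $\eta$ is monic, $P$ is additive. Conversely, the components of any natural transformation from an additive functor to $F$ satisfy (1), so they factor through $\eta$. The claims about $Q$ are dual.

Each map in the parallel pairs is a finite sum of maps $Ff$, and $(1\otimes Ff)\tau=\tau(Ff\otimes1)$. Hence $\tau(\eta_A\otimes1)$ equalises these pairs tensored on the left with $FB$. The equaliser is preserved by tensoring, so
$$\tau(\eta_A\otimes1)=(1\otimes\eta_A)\,t$$
for a unique $t:PA\otimes FB\to FB\otimes PA$. By uniqueness, $t$ is natural.

Now apply the same argument in the variable $B$, using $(Ff\otimes1)t=t(1\otimes Ff)$, once with the equaliser and once with the coequaliser. It gives natural $r$ and $s$ with
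$$t(1\otimes\eta_B)=(\eta_B\otimes1)\,r,\qquad(\varepsilon_B\otimes1)\,t=s\,(1\otimes\varepsilon_B).$$
These equations imply (E1), (E2) and the first identity of (2). The dual construction gives $r'$ satisfying (E3). Part 2 then gives (R1)–(R3).

Tensor products of identities and components of $\eta$ are monic, and dually for $\varepsilon$. So (E1)–(E3), and hence (R1)–(R3), determine $s,r,r'$. For the same reason $r$ and $r'$ inherit involutivity and the braid relation from $\tau$. Finally, (E1) and (E3) give
$$(1\otimes\varepsilon\eta)\,s\,(1\otimes\varepsilon)=(\varepsilon\otimes\varepsilon)\,\tau\,(\eta\otimes1)=r'(\varepsilon\eta\otimes\varepsilon).$$
Cancelling the epimorphism $1\otimes\varepsilon$ gives the second identity of (2). ∎

**Corollary 2 (Bose–Fermi alternative).** *Let $F$ be a Fock endofunctor of the category of vector spaces over a field $k$. If both one-particle functors are the identity and $\varepsilon\eta\ne0$, then (R1)–(R3) hold with $s=r=r'=\sigma$ or with $s=r=r'=-\sigma$.*

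*Proof.* Testing on maps $k\to A$ and $k\to B$ shows that every natural map $A\otimes B\to B\otimes A$ is a scalar multiple of $\sigma$, and that $\varepsilon\eta$ is a scalar. Involutivity gives $r=\pm\sigma$, and (2) gives $s=r'=r$. ∎

**Example 3 (every $q$ occurs).** Let $W$ have basis $w_0,w_1,\dots$ over a field $k$, and put
$$R(w_x\otimes w_y)=\begin{cases}w_{y+1}\otimes w_x&\text{if }x\le y,\\ w_y\otimes w_{x-1}&\text{if }x>y.\end{cases}$$
The Lehmer code $x_i=p_i-\#\{j<i:p_j<p_i\}$ is a bijection from $n$-tuples of distinct natural numbers to $\mathbb N^n$. It turns the transposition of $p_i$ and $p_{i+1}$ into $R_{i,i+1}$. So $R$ is involutive and satisfies the braid relation.

Let $S_n$ act on $(A\otimes W)^{\otimes n}$ by the flip on $A$ and by $R$ on $W$. Let $F_nA$ be the coinvariants, and $FA=\bigoplus_nF_nA$. The part of $((A\oplus B)\otimes W)^{\otimes(i+j)}$ with $i$ factors from $A$ is induced from the $S_i\times S_j$-module $(A\otimes W)^{\otimes i}\otimes(B\otimes W)^{\otimes j}$. Hence concatenation makes $F$ a Fock functor. Its $\tau$ maps $F_iA\otimes F_jB$ to $F_jB\otimes F_iA$, and for $i=j=1$ it is the flip combined with $R$.

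Fix $q\in k$. Define $\eta(v)=v\otimes w_0$ and $\varepsilon(v\otimes w_y)=q^yv$, with $\varepsilon=0$ outside degree one. Then $\varepsilon\eta=1$. Since $R(w_0\otimes w_y)=w_{y+1}\otimes w_0$, condition (E1) holds with $s=q\sigma$. Therefore
$$ac=1+q\,(1\otimes c)(\sigma\otimes1)(1\otimes a),$$
which is the $q$-commutation relation [2]. Since $R(w_0\otimes w_0)=w_1\otimes w_0$, no $r$ satisfies (E2), so none satisfies (R2). This example meets all of Fiore's hypotheses except $\tau=\sigma$.

## 3. Proof of Theorem B

### The functors $\Gamma_R$

Let $\mathsf S_n$ be the orthogonal projection of $(PV)^{\otimes n}$ onto the invariant subspace $\Gamma_nV$. The operator $r$ is natural, so $\Gamma_Rg=\bigoplus_n(Pg)^{\otimes n}$ defines a functor. Let $\iota,\iota'$ be the injections into $V\oplus V'$. For $x\in\Gamma_kV$ and $y\in\Gamma_lV'$, set
$$\varphi(x\otimes y)=\binom{k+l}{k}^{1/2}\,\mathsf S_{k+l}\big((P\iota)^{\otimes k}x\otimes(P\iota')^{\otimes l}y\big).\tag{3}$$

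Put $n=k+l$. The space $P(V\oplus V')^{\otimes n}$ is the orthogonal sum of the subspaces $X_S$ that have $PV$ in the positions $S\subseteq\{1,\dots,n\}$ and $PV'$ elsewhere. The group $S_n$ permutes these as it permutes subsets. An invariant vector in $\bigoplus_{|S|=k}X_S$ therefore has $\binom nk$ components of equal norm. It is determined by its component in $X_{\{1,\dots,k\}}$, which is an arbitrary element of $\Gamma_kV\otimes\Gamma_lV'$. So $\varphi$ is unitary.

Naturality and the unit laws are immediate. Both bracketings of a triple product give its symmetrisation times the square root of the multinomial coefficient, so $\varphi$ is associative. Thus $\Gamma_R$ is strong monoidal, and it has separable values when $W$ is separable. Taking $k=l=1$ in (3) shows that its $\tau$ restricts to $r$ on $PV\otimes PV'$.

Now let $F$ be any functor as in the theorem. The maps $\varphi$ are invertible isometries, hence unitary. We keep the bracket notation of §2.

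### Step 1. Extension to contractions

Every contraction $T:V\to V'$ has the form $j^*i$ for isometries $i:V\to X$ and $j:V'\to X$. For example, take $X=V'\oplus V$, $i=(T,\sqrt{1-T^*T})$, and $j$ the first injection. Define
$$F(T)=F(j)^*F(i).$$

This is well defined. Replacing $(i,j)$ by $(ki,kj)$ for an isometry $k$ does not change it, so we may assume that the images of $i$ and $j$ span a dense subspace of $X$. Two such pairs with the same $j^*i$ differ by a unitary, since $j^*i$ determines all inner products between vectors $iv+jv'$.

The definition extends $F$. It gives at once, for isometries $i,j$,
$$F(T^*)=F(T)^*,\qquad F(j^*Ti)=F(j)^*F(T)F(i),\qquad[T\oplus T']=F(T)\otimes F(T').\tag{4}$$
The two injections into $Y\oplus Y'$ have brackets $1\otimes u_{Y'}$ and $u_Y\otimes1$. Hence $F(0_{Y,Y'})=u_{Y'}u_Y^*$.

Let $T:V\to V'$ and $S:V'\to V''$ be contractions. Write $T=\iota^*i$ and $S=j^*\iota'$, where $i,j$ are isometries and $\iota:V'\to V'\oplus Y$ and $\iota':V'\to V'\oplus Y'$ are injections. Then
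$$[\iota'][\iota]^*=1\otimes u_{Y'}u_Y^*=[1\oplus0]=[\iota'\iota^*].$$
By (4), $F(S)F(T)=F(j)^*F(\iota'\iota^*)F(i)=F(ST)$. So $F$ is now an adjoint-preserving strong monoidal functor on contractions.

### Step 2. The particle-number projections

Fix $V$ and write $F(t)=F(t\,1_V)$ for $0\le t\le1$. Let $\omega=uu^*$, the projection obtained at $t=0$.

Suppose $t,h\ge0$ and $t+kh\le1$. Let $d:V\to V^{\oplus(k+2)}$ be the isometry with entries $\sqrt t,\sqrt h,\dots,\sqrt h,\sqrt{1-t-kh}$. For $S\subseteq\{1,\dots,k\}$, let $q_S$ be the projection of $V^{\oplus k}$ onto the summands in $S$. Then $d^*(1\oplus q_S\oplus0)d=t+|S|h$. Also, $[q_S]$ is the tensor product with $1$ in the positions $S$ and $\omega$ elsewhere. Therefore
$$\sum_S(-1)^{k-|S|}F(t+|S|h)=[d]^*\big(1\otimes(1-\omega)^{\otimes k}\otimes\omega\big)[d]\ \ge\ 0.$$
So for each $\xi\in FV$, all forward differences $D_h^kf$, $k\ge0$, of the function $f(t)=\langle\xi,F(t)\xi\rangle$ are nonnegative. By Bernstein's theorem on absolutely monotone functions,
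$$f(t)=\sum_{n\ge0}f_nt^n\quad(0\le t<1),\qquad f_n\ge0,\qquad\sum_nf_n\le\|\xi\|^2.\tag{5}$$

We recall the proof, to confirm that no regularity is needed. The function $f$ is nondecreasing, and $f(t+h)-f(t)\le f(t+2h)-f(t+h)$. Letting $h\to0$ gives right continuity on $[0,1)$. The inequality $f(t)-f(t-h)\le f(t+h)-f(t)$ then gives left continuity on $(0,1)$. So the Bernstein polynomials $\sum_k\binom Nk(D_{1/N}^kf)(0)\,t^k$ converge to $f$ on $[0,1)$. Their coefficients are nonnegative and sum to $f(1)=\|\xi\|^2$. A subsequence along which every coefficient converges gives (5).

By polarisation, there are positive operators $E_n$ with $\sum_nE_n\le1$ and
$$F(t)=\sum_nt^nE_n\qquad(0\le t<1).$$
Comparing coefficients in $F(t)F(t')=F(tt')$ shows that the $E_n$ are mutually orthogonal projections, with $E_0=\omega$. Scalars commute with every contraction $T$, and $\varphi$ and $\tau$ are natural, so comparing coefficients also gives
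$$F(T)E_n=E_nF(T),\qquad E_n\varphi=\varphi\sum_{k+l=n}E_k\otimes E_l,\qquad\tau(E_k\otimes E_l)=(E_l\otimes E_k)\tau.\tag{6}$$

### Step 3. The projections sum to 1

Suppose that a unit vector $\xi\in FV$ is killed by every $E_n$. Then $F(t)\xi=0$ for $0\le t<1$. For $\theta\in[0,\pi/2]$, let $i_\theta=(\cos\theta,\sin\theta):V\to V\oplus V$. For $\theta\ne\theta'$,
$$\langle F(i_\theta)\xi,F(i_{\theta'})\xi\rangle=\langle\xi,F(\cos(\theta-\theta'))\xi\rangle=0.$$
This is an uncountable orthonormal family in the separable space $F(V\oplus V)$, a contradiction. Hence $FV=\bigoplus_nF_nV$, where $F_nV$ is the range of $E_n$.

For any bounded map $g$, define $F_ng=\lambda^nF(g/\lambda)|_{F_nV}$ with $\lambda>\|g\|$. This is independent of $\lambda$. By Step 1 and (6), the sequence $(F_n)$ is an adjoint-preserving Fock functor in the sense of §1.1. Its source has all bounded maps as morphisms. Its target is the category of sequences of Hilbert spaces and sequences of bounded maps, with the graded tensor product. From now on, brackets refer to this functor.

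### Step 4. The one-particle space

Put $P=F_1$. By (6) and $F_0V=\mathbb Cu$, the space $P(V\oplus V')$ is the orthogonal sum of the images of $P\iota_1$ and $P\iota_2$. Thus
$$P\iota_1P\pi_1+P\iota_2P\pi_2=1.$$
Inserting this into $P(f+g)=P((1\ 1))\,P\binom fg$ gives $P(f+g)=Pf+Pg$. Since $P$ is also homogeneous for positive scalars, it is $\mathbb R$-linear.

Let $W=P\mathbb C$. The operator $P(\mathrm i)$ is skew-adjoint with square $-1$. So $W=W_+\oplus W_-$, with $P(z)=z\oplus\bar z$ for $z\in\mathbb C$. Regard each $v\in V$ as a map $\mathbb C\to V$. The identity $P(v)^*P(v')=P(\langle v,v'\rangle)$ shows that
$$v\otimes w_+\mapsto P(v)w_+,\qquad\bar v\otimes w_-\mapsto P(v)w_-$$
defines a natural isometry $(V\otimes W_+)\oplus(\overline V\otimes W_-)\to PV$.

We claim that it is onto. If $V$ has a finite orthonormal basis $(v_i)$, this follows from $\sum_iP(v_i)P(v_i)^*=1$.

Otherwise we may take $V=\ell^2(\mathbb N)$. Suppose that the orthogonal complement $K$ of the range is nonzero. It is invariant under $Pg$ for every bounded operator $g$ on $V$, because the range is invariant and $P$ preserves adjoints. For $S\subseteq\mathbb N$, let $p_S$ be the coordinate projection.

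- If $S$ is finite, then $P(p_S)|_K=0$, because $P(v)^*K=0$ for every $v$.
- If $S$ is infinite, then $p_S=jj^*$ for an isometry $j$ of $V$. Since $Pj$ restricts to an isometry of $K$, we have $P(p_S)|_K\ne0$.

There is an uncountable family of infinite subsets of $\mathbb N$ with pairwise finite intersections. It gives uncountably many mutually orthogonal nonzero projections on $K$, contradicting separability. This proves the claim.

By (6), $\tau$ restricts to a natural unitary $r:PV\otimes PV'\to PV'\otimes PV$. Let $R=r_{\mathbb C,\mathbb C}$. It is involutive and satisfies the braid relation because $\tau$ does. Naturality gives
$$r\,(P(v)\otimes P(v'))=(P(v')\otimes P(v))\,R.$$
Taking $V=V'=\mathbb C$, $v=\mathrm i$ and $v'=1$ shows that $(W_\pm,R)$ is an exchange datum. The general case shows that $r$ is the operator associated with this datum in §1.3. In particular, the bracket of a permutation matrix restricts on $(PV)^{\otimes n}$ to the action that defines $\Gamma_R$.

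### Step 5. The $n$-particle space

Let $\nabla=(1\ \cdots\ 1):V^{\oplus n}\to V$, and let $\mu_n:(PV)^{\otimes n}\to F_nV$ be the restriction of $[\nabla]$. We claim that
$$\mu_n\mu_n^*=n!,\qquad\mu_n^*\mu_n=n!\,\mathsf S_n.\tag{7}$$
The case $n=0$ is trivial, so let $n\ge1$.

If $n$ positive degrees sum to $n$, they all equal one. So on the part of $(FV)^{\otimes n}$ of total degree $n$,
$$E_1^{\otimes n}=(1-\omega)^{\otimes n}=\sum_{S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}[q_S].$$
Since $\nabla q_S\nabla^*=|S|$, it follows that
$$\mu_n\mu_n^*=[\nabla]E_1^{\otimes n}[\nabla^*]=\sum_S(-1)^{n-|S|}|S|^n=n!.$$
The last equality counts the surjections of an $n$-element set onto itself.

For the second identity, let $\eta$ be the inclusion of $P$ in $F$ and let $\varepsilon=\eta^*$. Then $\mu_n^*\mu_n=\varepsilon^{\otimes n}[J]\eta^{\otimes n}$, where $J=\nabla^*\nabla$ is the all-ones matrix. Expand every column by Lemma 1. The result is the sum of $\varepsilon^{\otimes n}[g]\eta^{\otimes n}$ over all $0$–$1$ matrices $g$ with exactly one $1$ in each column. By Lemma 1 again, the terms with a zero row vanish. Exactly the permutation matrices remain, and they contribute $n!\,\mathsf S_n$. This proves (7).

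By (7), $U_n=\mu_n^*/\sqrt{n!}$ is a natural unitary $F_nV\to\Gamma_nV$. To see that $U=\bigoplus_nU_n$ is monoidal, take $x\in\Gamma_kV$ and $y\in\Gamma_lV'$, and put $z=(P\iota)^{\otimes k}x\otimes(P\iota')^{\otimes l}y$. From $\varphi=m(F\iota\otimes F\iota')$ and associativity of $m$ we get $\varphi(\mu_kx\otimes\mu_ly)=\mu_{k+l}z$. Therefore
$$U_{k+l}\,\varphi(U_k^*x\otimes U_l^*y)=\frac{\mu_{k+l}^*\mu_{k+l}\,z}{\sqrt{k!\,l!\,(k+l)!}}=\binom{k+l}k^{1/2}\mathsf S_{k+l}\,z.$$
This is (3), so $F\cong\Gamma_R$ as monoidal functors.

### Step 6. Uniqueness, relations and symmetry

A monoidal unitary isomorphism of functors commutes with $\tau$ and with every $F(j)^*F(i)$, hence with the $E_n$. So it restricts to a unitary equivalence of exchange data. For $F=\Gamma_R$, the extension in Step 1 is $T\mapsto\bigoplus_n(PT)^{\otimes n}$, so Step 4 returns the original datum. This proves uniqueness.

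For the $\eta$ and $\varepsilon$ of Step 5, the last identity of (6) gives (E1)–(E3) with $s=r'=r$. Theorem A gives (R1)–(R3). Since $\Delta=m^*$ in each degree, also $a=c^*$ in each degree.

If $F$ is symmetric, then $R$ is a restriction of the flip. Conversely, if $R$ is the flip, then $S_n$ acts by ordinary permutations, and (3) is the usual symmetric structure on bosonic Fock space. ∎

**Coordinates.** Suppose $\dim W<\infty$. Choose orthonormal bases $(v_i)$ of $V$ and $(w_\alpha)$ of $W$, and write $R(w_\alpha\otimes w_\beta)=\sum R^{\gamma\delta}_{\alpha\beta}\,w_\gamma\otimes w_\delta$. Put $c_{i\alpha}=c(P(v_i)w_\alpha\otimes-)$ and $a_{i\alpha}=c_{i\alpha}^*$. On finite-particle vectors, (R1) and (R2) read
$$a_{i\alpha}c_{j\beta}=\delta_{ij}\delta_{\alpha\beta}+\sum_{\gamma,\delta}R^{\alpha\gamma}_{\beta\delta}\,c_{j\gamma}a_{i\delta},\qquad c_{i\alpha}c_{j\beta}=\sum_{\gamma,\delta}R^{\gamma\delta}_{\alpha\beta}\,c_{j\gamma}c_{i\delta}.$$
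These are the relations that R-parastatistics postulates [14]. Theorem B derives them from functoriality and the tensor law.

**Sharpness.** Separability cannot be dropped. The assignment $V\mapsto\ell^2(V)$, with $V$ regarded as a discrete set, is a symmetric strong monoidal functor on isometries. Rotations of $\mathbb C^2$ act discontinuously on it, whereas they act strongly continuously on every $\Gamma_R$, separable or not. Isometries cannot be replaced by unitaries either. The top exterior power is strong monoidal on finite-dimensional spaces and unitaries [10], but has no invariant vacuum vector.

## 4. Fiore's axioms with positive inner products

Complex inner-product spaces and adjointable linear maps, with the algebraic tensor product, form a category to which Fiore's axioms apply directly. Here biproducts make the separability hypothesis unnecessary.

**Corollary 4.** *Let $G$ be an adjoint-preserving Fock endofunctor of this category, with unitary structure isomorphisms. There is an exchange datum such that, monoidally in finite-dimensional $V$, the space $GV$ is a dense subspace of $\Gamma_RV$ on which $Gg$ acts as $\bigoplus_n(Pg)^{\otimes n}$.*

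*On these spaces, every natural $\eta:\mathrm{Id}\Rightarrow G$ has the form $v\mapsto v\otimes w$ with $w\in W_+$, and every natural $\varepsilon:G\Rightarrow\mathrm{Id}$ is the adjoint of such a map. In particular, if $G$ is symmetric, Fiore's operators are restrictions of the usual bosonic ones.*

*Proof.* Completing $GV$ gives a functor $F$ on finite-dimensional spaces and isometries. For such functors, separability was used only in Step 3.

For a contraction $T=j^*i$, the operator $F(T)$ extends $G(T)=G(j)^*G(i)$. Since $G(\frac12)$ is invertible, $F(\frac12)=\sum_n2^{-n}E_n$ has dense range. So $\sum_nE_n=1$, and the rest of §3 applies.

For general $g$ and $\lambda>\|g\|$, apply $E_n$ to $G(1/\lambda)G(g)=G(g/\lambda)$. This gives $E_nG(g)=F_n(g)E_n$ on $GV$.

Finally, $F(t)\eta=t\eta$ forces $\eta$ to take values in $PV$. Naturality gives $\eta(v)=P(v)w$ with $w=\eta_{\mathbb C}(1)$, and $P(\mathrm i)w=\mathrm iw$, so $w\in W_+$. The same argument applies to $\varepsilon^*$. ∎

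To treat coherent states, Fiore equips a symmetric Fock endofunctor with a compatible comonad structure $(\varepsilon,\delta)$. He calls the result a *linear Fock-space construction* [4, §1.3]. For $v:I\to A$ he sets
$$\tilde v=F(v\varphi_0^{-1})\,\delta_0\,\varphi_0:I\to FA,$$
and proves that $\Delta\tilde v=\tilde v\otimes\tilde v$. Naturality and the comonad laws also give
$$F(f)\,\tilde v=\widetilde{fv},\qquad\varepsilon\tilde v=v,\qquad\delta\tilde v=\tilde{\tilde v}.$$

**Theorem C.** *Let $\mathcal C$ have compatible biproduct and symmetric monoidal structures, and a dagger. Suppose that $\mathcal C(I,I)=\mathbb C$, with $\dagger$ acting as complex conjugation, and that $x^\dagger x\ge0$ for every $x:I\to A$. Then no linear Fock-space construction on $\mathcal C$ satisfies $F(f^\dagger)=(Ff)^\dagger$ for all $f$.*

*Proof.* Suppose one does. The pairing $x^\dagger y$ is a positive semidefinite Hermitian form on $\mathcal C(I,A)$, so the Cauchy–Schwarz inequality holds for $\|x\|^2=x^\dagger x$. Put
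$$p=(\varepsilon\otimes\varepsilon)\Delta:FI\to I,\qquad h=\tilde1^\dagger\,F(p)\,\delta_I:FI\to I.$$
For a real scalar $t$ we have $p\,\tilde t=t^2$. Hence
$$h\,\tilde t=\tilde1^\dagger\,\widetilde{t^2}=\tilde1^\dagger F(t)^\dagger F(t)\,\tilde1=\|\tilde t\|^2.$$
By Cauchy–Schwarz, $\|\tilde t\|\le\|h^\dagger\|$. It follows that
$$|t|=|\varepsilon\tilde t|\le\|\varepsilon^\dagger\|\,\|h^\dagger\|$$
for every real $t$, which is impossible. ∎

Vicary's axioms [13] require such a dagger comonad, and he proposed a conjectural model on inner-product spaces. Theorem C shows that there is no model with positive inner products in which every morphism has an adjoint. Theorems A and B use no comonad.
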